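\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\operatorname{Prob}}

\title{Increasing subsequences of colored permutations without tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Borodin's theorem (math.CO/9902001) that the centered
and scaled length of the longest increasing subsequence of a random $m$--colored
permutation has the $m$th power of the Tracy--Widom distribution function as
its limit.

The idea is to condition on the colors, which makes the $m$ monochromatic parts
independent uniform permutations. Chebyshev's inequality then reduces the
problem to the one--color theorem of Baik, Deift, and Johansson. No tableaux,
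determinants, or Poissonization are needed for the reduction.
\end{abstract}

\maketitle

\section{Introduction}

Let $l_n$ be the length of the longest increasing subsequence of a uniformly
distributed permutation of order $n$. By a theorem of Baik, Deift, and Johansson
\cite{BDJ}, the distribution function of
$$
\frac{l_n-2\sqrt n}{n^{1/6}}
$$
tends to the function $F(x)$ of Tracy and Widom \cite{TW1}. The history of this
problem is told in \cite{AD}.

Tracy and Widom \cite{TW2} found that for signed permutations $F$ is replaced by
$F^2$. Borodin \cite[Theorem 8.1]{B} then treated permutations with any number
$m$ of colors: if $L_n^{(m)}$ is the corresponding length (see Section 2), then
the distribution function of
$$
\frac{L_n^{(m)}-2\sqrt{mn}}{(mn)^{1/6}}
$$
tends to $F^m(m^{-2/3}x)$. Both papers take the asymptotics of \cite{BDJ} as
given and reduce their problem to it.

Borodin's reduction uses the rim hook Schensted correspondence of Stanton and
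White \cite{SW}, its refinement by Rains \cite{R1}, and the Fomin--Stanton
decomposition of the rim hook lattice \cite{FS}. These turn a colored
permutation into $m$ Young diagrams. He computes the joint law of the diagrams,
compares their widths with $L_n^{(m)}$, and passes from random to deterministic
normalization by a series of estimates. The reduction in \cite{TW2}, which
corresponds to $m=2$, starts from Rains's integrals over unitary groups, factors
a Toeplitz determinant, and applies Johansson's de-Poissonization lemma \cite{J}.

In this note the reduction is made directly from the definition. Once the colors
are fixed, the distribution function of $L_n^{(m)}$ is exactly a product of $m$
one--color distribution functions (Proposition \ref{split}). The size of a color
class fluctuates on the scale $n^{1/2}$, which moves the centering of its factor
by an amount of order $1$. This is invisible on the scale $n^{1/6}$, so all the
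factors have the same limit. The complete proof consists of Proposition
\ref{split} and the two steps in Section 4.

The explanation of $F^m$ as the law of a maximum of $m$ variables, and the use of
the concentration of a multinomial distribution, are due to Borodin
\cite[\S\S6--8]{B}. For $m=2$, the average of our product formula over the colors
is a binomial convolution that Baik and Rains \cite[\S1]{BR} obtained for signed
permutations by means of domino tableaux. For every $m$, its counterpart for
unitary matrices is Rains's description of the eigenvalues of $U^m$ \cite{R2}.
Thus the factorization itself is not new; the point is that for colored
permutations it needs none of this machinery. I have not seen the argument below
in print, but its ingredients are standard and it may be known to specialists.

The only result quoted in the proof is the one--color theorem of \cite{BDJ}, as
in \cite{B}. Section 5 shows that this input is unavoidable, because Borodin's
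theorem for any single $m$ implies it.

\section{Usual permutations and colored permutations}

For real $t$ put $q_N(t)=\p\{l_N\le t\}$, where $l_0=0$. Let
$$
F(x)=\exp\Bigl(-\int_x^\infty (y-x)\,u(y)^2\,dy\Bigr),
$$
where $u$ is the solution of $u''=2u^3+yu$ with $u(y)\sim\operatorname{Ai}(y)$ as
$y\to+\infty$. This is a continuous distribution function, and we shall need
nothing else about it.

\begin{theorem}[{\cite[Theorem 1.1]{BDJ}}]\label{bdj}
For every real $s$, $q_N(2\sqrt N+sN^{1/6})\to F(s)$ as $N\to\infty$.
\end{theorem}

It follows that along any sequence of pairs $(N,t)$ with $N\to\infty$,
\begin{equation}\label{moving}
t=2\sqrt N+(s+o(1))N^{1/6}\quad\Longrightarrow\quad q_N(t)\to F(s).
\end{equation}
Indeed, $q_N$ is nondecreasing, so all limit points of $q_N(t)$ lie between
$F(s-\varepsilon)$ and $F(s+\varepsilon)$ for every $\varepsilon>0$, and $F$ is
continuous.

The following definitions are those of \cite{R1} and \cite{B}. An
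\emph{$m$--colored permutation} of order $n\ge1$ is a pair $(\sigma,c)$, where
$\sigma\in S_n$ and $c\colon\{1,\dots,n\}\to\{1,\dots,m\}$ is an arbitrary map,
called the \emph{coloring}. An \emph{increasing subsequence} of color $p$
consists of $k\ge1$ positions $i_1<\dots<i_k$ with
$$
\sigma(i_1)<\dots<\sigma(i_k),\qquad c(i_1)=\dots=c(i_k)=p.
$$
Its \emph{length} is $m(k-1)+p$. We write $L_n^{(m)}$ for the largest length of an
increasing subsequence of any color.

All $m^nn!$ pairs $(\sigma,c)$ are taken to be equally likely. In other words,
$\sigma,c(1),\dots,c(n)$ are independent and uniformly distributed. The number of
positions of color $p$ will be denoted by $n_p$.

\section{Conditioning on the colors}

\begin{proposition}\label{split}
For every coloring $c$ and every real $t$,
\begin{equation}\label{product}
\p\{L_n^{(m)}\le mt\mid c\}=\prod_{p=1}^m q_{n_p}\Bigl(t+1-\frac pm\Bigr).
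\end{equation}
\end{proposition}

\begin{proof}
Let $A_p=c^{-1}(p)$, and let $k_p$ be the size of the largest subset of $A_p$ on
which $\sigma$ is increasing. By definition,
$$
L_n^{(m)}=\max_{1\le p\le m}\{m(k_p-1)+p\}.
$$
(An unused color contributes $p-m\le0$ and does not affect the maximum.) Hence
$L_n^{(m)}\le mt$ if and only if $k_p\le t+1-p/m$ for all $p$.

Fix, in addition to $c$, the sets $\sigma(A_1),\dots,\sigma(A_m)$. To choose
$\sigma$ is now to choose a bijection $A_p\to\sigma(A_p)$ for each $p$, and all
choices are equally likely. So these $m$ bijections are independent and uniform.
Therefore $k_1,\dots,k_m$ are independent, and $k_p$ is distributed as $l_{n_p}$.
This joint law does not depend on the sets $\sigma(A_p)$, which gives
\eqref{product}.
\end{proof}

\section{Asymptotics}

\begin{theorem}[{\cite[Theorem 8.1]{B}}]\label{main}
For every fixed $m\ge1$ and every real $x$,
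$$
\lim_{n\to\infty}\p\left\{\frac{L_n^{(m)}-2\sqrt{mn}}{(mn)^{1/6}}\le x\right\}
=F^m(m^{-2/3}x).
$$
\end{theorem}

\begin{proof}
Put
$$
\nu=\frac nm,\qquad s=m^{-2/3}x,\qquad t=2\sqrt\nu+s\nu^{1/6}.
$$
Then $mt=2\sqrt{mn}+x(mn)^{1/6}$, so we must show that
$\p\{L_n^{(m)}\le mt\}\to F^m(s)$.

\smallskip\noindent\textbf{Step 1.}
Call a coloring \emph{balanced} if $|n_p-\nu|\le\nu^{3/5}$ for all $p$. Each $n_p$
is binomial with mean $\nu$ and variance at most $\nu$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\p\{c\text{ is not balanced}\}\le m\nu^{-1/5}\to0.
\end{equation}

\smallskip\noindent\textbf{Step 2.}
For each large $n$ let $c_n$ be a balanced coloring that maximizes
$$
\bigl|\p\{L_n^{(m)}\le mt\mid c\}-F^m(s)\bigr|,
$$
and let $\delta_n$ be the maximum. The class sizes of $c_n$ satisfy
$n_p/\nu\to1$ and
$$
\bigl|\sqrt{n_p}-\sqrt\nu\bigr|=\frac{|n_p-\nu|}{\sqrt{n_p}+\sqrt\nu}
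\le\nu^{1/10}=o(\nu^{1/6}).
$$
Thus $t+1-p/m=2\sqrt{n_p}+(s+o(1))\,n_p^{1/6}$. By \eqref{moving}, each of the $m$
factors in \eqref{product} tends to $F(s)$, so $\delta_n\to0$. Averaging over all
colorings, we get
\[
\bigl|\p\{L_n^{(m)}\le mt\}-F^m(s)\bigr|\le\delta_n+m\nu^{-1/5}\to0.\qedhere
\]
\end{proof}

\begin{remark}
Step 2 applies to deterministic colorings as well. If
$n_p=\nu+(a_p+o(1))\nu^{2/3}$ with constants $a_p$, then
$2\sqrt{n_p}=2\sqrt\nu+(a_p+o(1))\nu^{1/6}$, and the product \eqref{product} tends
to $F(s-a_1)\cdots F(s-a_m)$. In particular, Theorem \ref{main} remains true when
only $\sigma$ is random and the colors are prescribed in any way with
$n_p=n/m+o(n^{2/3})$.
\end{remark}

The theorem of Tracy and Widom follows from the case $m=2$ in the same way as in
\cite{B}. Choose uniformly a permutation $\sigma$ of $\{\pm1,\dots,\pm n\}$ with
$\sigma(-i)=-\sigma(i)$. Let $L_n^{even}$ be the usual length of its longest
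increasing subsequence, and let $L_n^{odd}$ be this length after the fixed point
$0$ is inserted.

\begin{corollary}[\cite{TW2}]
The distribution functions of both
$$
\frac{L_n^{even}-2\sqrt{2n}}{(2n)^{1/6}}\qquad\text{and}\qquad
\frac{L_n^{odd}-2\sqrt{2n}}{(2n)^{1/6}}
$$
tend to $F^2(2^{-2/3}x)$.
\end{corollary}

\begin{proof}
By results of Rains \cite{R1} (see \cite[\S3]{B}), $L_n^{even}$ and $L_n^{(2)}$
have the same distribution for every $n$. Moreover,
$0\le L_n^{odd}-L_n^{even}\le1$. Apply Theorem \ref{main} and the continuity
of $F$.
\end{proof}

Rains's identity is proved with tableaux, and I do not claim to simplify it. It is
used only in this corollary.

\section{The converse}

This section is not needed for Theorem \ref{main}. It shows that any proof of that
theorem must either quote Theorem \ref{bdj} or, in effect, prove it again. We use
only \eqref{product} and \eqref{cheb}, neither of which depends on \cite{BDJ}.

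\begin{proposition}
If the conclusion of Theorem \ref{main} holds for one value of $m$, then Theorem
\ref{bdj} holds.
\end{proposition}

\begin{proof}
The first $N$ entries of a uniform permutation of order $N+1$ are in uniformly
distributed relative order. Hence $q_N(t)$ is nonincreasing in $N$.

Fix $s$, and put $t=2\sqrt N+sN^{1/6}$ and $\nu_\pm=N\pm\lceil2N^{3/5}\rceil$. For
large $N$ we have $\nu_\pm^{3/5}\le2N^{3/5}$. So a balanced coloring of $m\nu_-$
positions has all $n_p\le N$, and a balanced coloring of $m\nu_+$ positions has
all $n_p\ge N$. Since $0\le1-p/m<1$, \eqref{product} and \eqref{cheb} give
$$
\p\{L_{m\nu_+}^{(m)}\le m(t-1)\}-o(1)\;\le\;q_N(t)^m\;\le\;
\p\{L_{m\nu_-}^{(m)}\le mt\}+o(1).
$$
Both $t$ and $t-1$ are of the form $2\sqrt{\nu_\pm}+(s+o(1))\nu_\pm^{1/6}$. By the
hypothesis and the monotonicity argument used for \eqref{moving}, the two outer
probabilities tend to $F^m(s)$. Therefore $q_N(t)\to F(s)$.
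\end{proof}

\end{document}
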